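\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sc}{\mathcal S_c(2)}
\newcommand{\Tc}{\mathcal T_c(2)}
\newcommand{\Ec}{\mathcal E_c}

\title[Rank-one limit sets for shears and twists]{Rank-one limit sets and periodic points for compositions of shears and twists of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

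\begin{abstract}
We prove that a finite composition of H\'enon maps, polynomial or transcendental, has a discrete set of periodic points of each period. This answers a question of Arosio, Benini, Forn\ae ss and Peters, and it removes the infinite-order hypothesis from Boc Thaler's classification of recurrent rank-one limit sets in the constant-Jacobian shear group. We extend the classification, again without that hypothesis, to the strictly larger group obtained by adjoining the twists $(ze^{g(zw)},we^{-g(zw)})$: the limit set is either a closed embedded copy of $\C$, or a disk or an annulus on which the map is an irrational rotation. Finally, we show that the classification fails in $\Aut(\C^2)$. We give an explicit automorphism, with non-constant Jacobian, having a recurrent Fatou component whose limit set is a punctured disk.
\end{abstract}
\maketitle

\section{Introduction}
A basic problem in holomorphic dynamics is to list the possible invariant Fatou components. Such a component is called \emph{recurrent} if one of its orbits accumulates at one of its points. For rational maps of degree at least two and for transcendental entire functions the list is classical: a recurrent component is an attracting basin, a Siegel disk or, in the rational case, a Herman ring, see \cite{Bergweiler}.

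In two variables the orbits may also be attracted to a Riemann surface, and one asks which surfaces occur. For endomorphisms of $\mathbb P^2$ this was studied by Forn{\ae}ss and Sibony \cite{FS}, and the punctured disk was later removed from their list by Ueda \cite{Ueda}. For polynomial H\'enon maps only the disk and the annulus are possible \cite{BS,FS}, and the annulus was realized by Krikorian \cite{Krikorian}. Punctured limit sets are known for \emph{non-recurrent} components, by the examples of Boc Thaler, Forn{\ae}ss and Peters \cite{BTFP} and of Reppekus \cite{Reppekus}.

Let $\Aut_c(\C^2)$ be the group of automorphisms with constant Jacobian. Our starting point is the following result of Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP}. A \emph{circular domain} is one of $\D$, $\D^*$, $\C$, $\C^*$, or an annulus $\{1<|t|<r\}$ with $r<\infty$.

\begin{theorem}\label{thm:abfp}
Let $F\in\Aut_c(\C^2)$ have Jacobian $\delta$, and let $\Omega$ be an invariant recurrent Fatou component. The orbits in $\Omega$ converge to a closed submanifold $\Sigma=F(\Sigma)$ of $\Omega$, the \emph{limit set}. It is the image of a holomorphic retraction $\rho$ of $\Omega$, and each limit map is $\rho$ followed by an automorphism of $\Sigma$. One has $\dim\Sigma=2$ exactly when $|\delta|=1$. If $\dim\Sigma=1$, there are two possibilities.
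\begin{enumerate}
\item The surface $\Sigma$ is biholomorphic to a circular domain $A$, and $F|_\Omega$ is conjugate to $(t,s)\mapsto(\lambda t,\delta\lambda^{-1}s)$ on $A\times\C$, where $|\lambda|=1$ and $\lambda$ is not a root of unity.
\item Some iterate $F^k$ is the identity on $\Sigma$, and $F^k|_\Omega$ is conjugate to $(t,s)\mapsto(t,\delta^ks)$ on $\Sigma\times\C$.
\end{enumerate}
\end{theorem}

This leaves open whether $\D^*$ and $\C^*$ occur in (1), and which surfaces occur in (2).
\medskip

For an entire function $g$, define the \emph{shear} $S_g$ and the \emph{twist} $W_g$ by
$$
 S_g(z,w)=(z+g(w),w),\qquad W_g(z,w)=\bigl(ze^{g(zw)},we^{-g(zw)}\bigr).
$$
The shears and the affine automorphisms generate the constant-Jacobian shear group $\Sc$. It contains the polynomial automorphisms \cite{Jung}, the group $\Ec$ of elementary maps $(az+g(w),bw+c)$ with $ab\ne0$, and the H\'enon type maps
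\begin{equation}\label{eq:henon}
 H(z,w)=(f(z)-aw,z),\qquad a\in\C^*,\quad f\text{ entire and not affine}.
\end{equation}
Boc Thaler \cite[Theorem 1.2]{BT} recently proved that if $F\in\Sc$ and $F|_\Sigma$ has infinite order, then a one-dimensional limit set $\Sigma$ is a plane, a disk or an annulus, and that the plane does not occur for compositions of maps \eqref{eq:henon}. For these compositions the finite-order case was left open.

We work in the group $\Tc$ generated by $\Sc$ and all twists. It is strictly larger than $\Sc$, since Anders\'en \cite{Andersen} showed that $(ze^{zw},we^{-zw})$ is not a composition of shears. By a theorem of Peschl, see \cite{Nishimura86}, the twists are, up to diagonal linear maps, exactly the elements of $\Aut_c(\C^2)$ that preserve each coordinate axis. By a \emph{line} we mean the image of the axis $\{w=0\}$ under an element of $\Tc$. Our main result makes no assumption on the order of $F|_\Sigma$.

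\begin{theorem}\label{thm:main}
Let $\Omega$ be an invariant recurrent Fatou component of $F\in\Tc$ with one-dimensional limit set $\Sigma$. Then one of the following holds.
\begin{enumerate}
\item $\Sigma$ is a line. In particular $\Sigma\simeq\C$ and $\Omega\simeq\C^2$.
\item $\Sigma$ is biholomorphic to a disk or an annulus, and $F|_\Sigma$ is conjugate to an irrational rotation.
\end{enumerate}
If $F$ is conjugate in $\Tc$ to a finite composition of maps \eqref{eq:henon}, then \textup{(2)} holds.
\end{theorem}

Thus $\D^*$ and $\C^*$ never occur in $\Tc$, and $\C$ is the only possibility when $F|_\Sigma$ has finite order.

A limit set of finite order is a curve of periodic points. For a single transcendental H\'enon map it is shown in \cite[\S3]{ABFP} that $\Fix(F^k)$ is discrete if $k\le2$, or if $f$ has order less than $1/2$, and the question is raised whether this always holds. For compositions, \cite[Theorem 1.3]{BT} shows that a curve in $\Fix(F^k)$ would have to be hyperbolic and without punctures. We settle the question.

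\begin{theorem}\label{thm:fix}
If $F$ is a finite composition of maps \eqref{eq:henon}, then $\Fix(F^k)$ is discrete for every $k\ge1$.
\end{theorem}

Our last result shows that the punctured disk cannot be excluded for general automorphisms of $\C^2$. Call $\lambda$ \emph{Diophantine} if $|\lambda|=1$ and $|\lambda^n-1|\ge cn^{-d}$ for some $c,d>0$ and all $n\ge1$.

\begin{theorem}\label{thm:example}
Let $\lambda$ be Diophantine, let $e^\kappa=\lambda/2$, and put $P=z(1+zw)$. Then
$$
 F(z,w)=\left(\frac{ze^{-\kappa P}-1}{2},\ 2e^{\kappa P}\Bigl(we^{\kappa P}+\frac{e^{\kappa P}-1}{z}\Bigr)\right)
$$
is an automorphism of $\C^2$ with Jacobian $e^{\kappa P}$. It has an invariant recurrent Fatou component $\Omega$ with a holomorphic retraction $\rho$ onto a closed invariant submanifold $\Sigma\simeq\D^*$ of $\Omega$. The map $F|_\Sigma$ is conjugate to $t\mapsto\lambda t$, and each limit map on $\Omega$ is $\rho$ followed by a rotation of $\Sigma$.
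\end{theorem}

We know of no earlier automorphism of $\C^2$ with a recurrent component of this type. We do not decide whether $\D^*$ or $\C^*$ occurs for a map in $\Aut_c(\C^2)\setminus\Tc$. Theorem \ref{thm:example} shows that an exclusion of $\D^*$ there would have to use the constancy of the Jacobian.

The Nevanlinna characteristic was applied to compositions of shears by Ahern and Rudin \cite{AR}, and the idea of comparing characteristics around the cycle of factors of $F$ comes from \cite{BT}. We add three ingredients. We run the comparison on annuli of finite outer radius as well, which lets us reach hyperbolic curves. We replace the three-term H\'enon recursion by an algebraic independence argument, which also covers twists. Finally, twists allow an invariant curve to have a pole, and we analyze such poles by contracting a line.
\medskip

{\it Organization of the paper:} Section 2 gives normal forms in $\Tc$ and treats the cases that need no value distribution theory. Section 3 contains the estimates for the Nevanlinna characteristic, and Section 4 applies them to invariant curves. Theorems \ref{thm:main} and \ref{thm:fix} are proved in Section 5, and Theorem \ref{thm:example} in Section 6.

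\section{Normal forms, and the polynomial and fibered cases}

As in \cite{ABFP}, the Fatou set is defined by normality of the iterates as maps to $\mathbb P^2$. By Hurwitz's theorem, a limit map on a Fatou component takes its values either in $\C^2$ or in the line at infinity. Hence the Fatou components that contain a point with bounded forward orbit are exactly the components of the open set where the iterates are locally bounded. In particular these components are respected by conjugation in $\Aut(\C^2)$.

We will use the following consequences of Theorem \ref{thm:abfp} when $\dim\Sigma=1$. One has $|\delta|<1$, the iterates are locally bounded on $\Omega$, and $\Sigma$ is connected and equals the set of recurrent points in $\Omega$. If $F|_\Sigma$ has infinite order, there is a biholomorphism $\gamma$ from a circular domain $A$ onto $\Sigma$ with
\begin{equation}\label{eq:inv}
 F\circ\gamma(t)=\gamma(\lambda t),\qquad|\lambda|=1.
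\end{equation}
Whenever \eqref{eq:inv} appears as a hypothesis, $\lambda$ is allowed to be a root of unity. We write $J_F$ for the Jacobian of $F$.

\subsection{Two criteria}

\begin{lemma}\label{lem:attract}
Let $F\in\Aut(\C^2)$, let $A$ be a circular domain, and let $\gamma:A\to\C^2$ be a holomorphic immersion satisfying \eqref{eq:inv}. Suppose that for each compact $K\subset A$ there is $N\ge1$ with $|J_{F^N}\circ\gamma|<1$ on $K$. Then $\gamma(A)$ lies in the Fatou set.
\end{lemma}

\begin{proof}
The components of $\gamma'$ have no common zero, so there is a holomorphic map $\xi:A\to\C^2$ with $\det(\gamma',\xi)=1$. The map $E(t,s)=\gamma(t)+s\xi(t)$ has Jacobian $1$ along $\{s=0\}$. Fix $t_0\in A$, take $d>0$ so that $K=\{t:||t|-|t_0||\le d\}$ lies in $A$, and choose $N$ for this $K$.

Near each point of $K\times\{0\}$ we can write $F^N(E(t,s))=E(t',s')$, where the local map $(t,s)\mapsto(t',s')$ sends $(t,0)$ to $(\lambda^Nt,0)$. Its derivative at $(t,0)$ is triangular with determinant $J_{F^N}(\gamma(t))$. By compactness there are $\epsilon,C>0$ and $q<1$ such that
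$$
 |t'-\lambda^Nt|\le C|s|,\qquad|s'|\le q|s|\qquad(t\in K,\ |s|\le\epsilon).
$$
If $||t|-|t_0||<d/2$, $|s|<\epsilon$ and $C|s|/(1-q)<d/2$, this step can be repeated indefinitely inside $K\times\{|s|\le\epsilon\}$. So the iterates of $F^N$, and hence those of $F$, are uniformly bounded near $\gamma(t_0)$.
\end{proof}

In the next lemma $\infty$ counts as a puncture of $\C$ and of $\C^*$. The argument for part (2) is that of \cite[\S2]{BT}.

\begin{lemma}\label{lem:criteria}
Let $F$, $\Omega$ and $\Sigma$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item If $\Sigma$ is contained in a line $L$, then $\Sigma=L$.
\item If $F|_\Sigma$ has infinite order and $\gamma:A\to\C^2$ extends holomorphically across every puncture of $A$, then $A$ is a disk or an annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The irreducible curves $L$ and $F(L)$ both contain $\Sigma$, so they coincide. The automorphism $F|_L$ of $L\simeq\C$ has an open set of recurrent points, hence it is a rotation or the identity. By Lemma \ref{lem:attract} we have $L\subset\Omega$. All points of $L$ are recurrent, so $L=\Sigma$.

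(2) If $A$ is $\C$ or $\C^*$, then $\gamma$ extends to the Riemann sphere and is constant, which is absurd. Suppose that $A=\D^*$. For all small $a\in\C^2$, the circles $\gamma(\{|t|=1/2\})+a$ lie in one compact subset of $\Omega$, on which the iterates are bounded. The maximum principle for $t\mapsto F^n(\gamma(t)+a)$ shows that the iterates are bounded near $\gamma(0)$. Thus $\gamma(0)\in\Omega$, and $\gamma(0)\in\Sigma$ because $\Sigma$ is closed in $\Omega$. This is impossible, since $\gamma:\D^*\to\Sigma$ is a homeomorphism.
\end{proof}

\subsection{Reduced words}
A \emph{basic map} is a shear $S_g$ with $g$ transcendental, or a twist $W_g$ with $g$ non-constant. All other shears and twists are polynomial. A shear preserves the polynomial $w$ and a twist preserves $zw$. We call this polynomial the \emph{invariant} of the map. Consider a word
\begin{equation}\label{eq:word}
 F=\Phi_m\circ\Psi_m\circ\cdots\circ\Phi_1\circ\Psi_1,\qquad m\ge1,
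\end{equation}
where the $\Phi_j$ are polynomial automorphisms and the $\Psi_j$ are basic maps with invariants $P_j$. The indices of $\Phi_j$, $\Psi_j$ and $P_j$ are read modulo $m$. The word is \emph{reduced} if $P_j$ and $P_{j+1}\circ\Phi_j$ are algebraically independent for every $j$. Repeating a reduced word $k$ times gives a reduced word for $F^k$.

\begin{lemma}\label{lem:normal}
Every element of $\Tc$, with Jacobian $\delta$, is conjugate in $\Tc$ to a map $F$ of one of the following types:
\begin{enumerate}
\item[(a)] a finite composition of polynomial H\'enon maps;
\item[(b)] an element of $\Ec$;
\item[(c)] a map with $(zw)\circ F=\pm\delta zw$;
\item[(d)] a reduced word.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $\Tc$ is a composition of polynomial automorphisms and basic maps. Choose a conjugate $F$, and such a composition for it, with the least number $m$ of basic maps. If $m=0$, then $F$ is polynomial, and it is conjugate to a map of type (a) or (b) by Friedland and Milnor \cite{FM}. Otherwise we may assume that $F$ has the form \eqref{eq:word}.

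Suppose that the word is not reduced, so that $P_j$ and $Q=P_{j+1}\circ\Phi_j$ are dependent for some $j$. Then $dP_j\wedge dQ=0$. This says that $Q$ is annihilated by $\partial_z$ if $P_j=w$, and by $z\partial_z-w\partial_w$ if $P_j=zw$. In both cases $Q$ is a polynomial in $P_j$. The same argument for $\Phi_j^{-1}$ shows that $P_j$ is a polynomial in $Q$. Hence $Q=\alpha P_j+\beta$ with $\alpha\ne0$. Since $zw$ has a critical point and $w$ has none, $P_{j+1}=P_j$.

If $P_j=w$, the second component of $\Phi_j$ is $\alpha w+\beta$, and so $\Phi_j\in\Ec$. If $P_j=zw$, then $\beta=0$ by comparing critical values, and unique factorization shows that $\Phi_j$ is $(az,bw)$ or $(aw,bz)$. Accordingly, $\Phi_j^{-1}\circ\Psi_{j+1}\circ\Phi_j$ and $\Psi_j$ are both shears or both twists. Therefore $\Psi_{j+1}\circ\Phi_j\circ\Psi_j$ is the composition of $\Phi_j$ with a single shear or twist. If $m\ge2$, this shortens a cyclic permutation of the word, contrary to minimality. So $m=1$, and $F=\Phi_1\circ\Psi_1$ is of type (b) or (c).
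\end{proof}

\begin{lemma}\label{lem:henon}
A finite composition of maps \eqref{eq:henon}, not all polynomial, is conjugate in $\Sc$ to a reduced word in which every $\Psi_j$ is a shear.
\end{lemma}

\begin{proof}
Write each transcendental factor as $S_f\circ L_a$, where $L_a(z,w)=(-aw,z)$. After a cyclic permutation we obtain a word \eqref{eq:word} in which the $\Psi_j$ are these shears and $\Phi_j=L_{a_j}\circ G_j$. Here $G_j$ is the identity or a composition of polynomial H\'enon maps. The polynomial $w\circ\Phi_j$ is the first component of $G_j$. It has positive degree in $z$, so it is algebraically independent of $w$.
\end{proof}

We now prove the alternative in Theorem \ref{thm:main} for the first three types.
\medskip

{\bf Type (a):} The set of points with bounded two-sided orbit is compact \cite{FM}. Hence the analytic sets $\Fix(F^k)$ are finite, so $F|_\Sigma$ has infinite order, and $\Sigma$ is bounded. By Lemma \ref{lem:criteria}(2), $\Sigma$ is a disk or an annulus.
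\medskip

{\bf Type (b):} This case is contained in \cite[Theorem 1.2(1)]{BT}, and we give the short argument. Let $F=(az+g(w),bw+c)$. If $w$ is constant on $\Sigma$, then $\Sigma$ lies in a line. Otherwise $w\mapsto bw+c$ has an open set of recurrent points. Then $|b|=1$ and $|a|<1$, and after a translation $c=0$. The entire function $h(w)=\sum_{n\ge0}a^ng(b^{-n-1}w)$ satisfies $h(bw)=ah(w)+g(w)$. Thus $u=z-h(w)$ satisfies $u\circ F=au$, and so it vanishes at all recurrent points. Again $\Sigma$ lies in a line, and Lemma \ref{lem:criteria}(1) applies.
\medskip

{\bf Type (c):} Since $|\delta|<1$, the function $zw$ vanishes at all recurrent points. The connected manifold $\Sigma$ therefore lies in a coordinate axis, and Lemma \ref{lem:criteria}(1) applies.

\section{Nevanlinna characteristic}

\subsection{Annuli of finite or infinite outer radius}
Let $U=\{r_0<|t|<R\}$, where $0\le r_0<R\le\infty$. For $x\in\mathcal O(U)$ put
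$$
 T(r,x)=\frac1{2\pi}\int_0^{2\pi}\log^+|x(re^{i\theta})|\,d\theta,\qquad
 I(r,x)=\frac1{2\pi}\int_0^{2\pi}\log|x(re^{i\theta})|\,d\theta.
$$
For a map $\gamma=(x,y)$ put $T(r,\gamma)=T(r,x)+T(r,y)$. All estimates below are for $r\to R$, and errors are measured by
$$
 \ell(r)=1+\log^+r.
$$
Note that $\ell$ is bounded when $R<\infty$.

The characteristic is unchanged by a rotation of the variable. For each polynomial $Q$ there is a constant $C$ with
\begin{equation}\label{eq:poly}
 T(r,Q(x_1,\ldots,x_k))\le C\sum_iT(r,x_i)+O(1).
\end{equation}
If $y\not\equiv0$, then $I(r,y)$ is a finite convex function of $\log r$. It lies above an affine function of $\log r$, so
\begin{equation}\label{eq:jensen}
 -I(r,y)\le O(\ell(r)).
\end{equation}
Integrating $\log^+|x|\le\log^+|xy|+\log^+|y|-\log|y|$, we obtain
\begin{equation}\label{eq:div}
 T(r,x)\le T(r,xy)+T(r,y)+O(\ell(r)),\qquad y\not\equiv0.
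\end{equation}
If $R=\infty$ and $T(r,x)=O(\log r)$, then $x$ is meromorphic at infinity, see \cite[Lemma 3.2]{BT}.

The next lemma is a form of Clunie's theorem \cite{Clunie}. For $R=\infty$ compare \cite[Lemma 3.3]{BT}.

\begin{lemma}\label{lem:clunie}
Let $G$ be a transcendental entire function and let $x\in\mathcal O(U)$. For each $n\ge1$,
$$
 nT(r,x)\le T(r,G\circ x)+O(\ell(r)),
$$
where the implied constant may depend on $n$.
\end{lemma}

\begin{proof}
We may assume that $x$ is non-constant. By Picard's theorem, $G$ takes some value $b$ at least $n$ times. Write $G-b=qh$, with $q$ a polynomial of degree $n$ and $h$ entire. Where $|q|\ge1$ we have $\log^+|q|+\log|h|=\log|G-b|$, and $h$ is bounded on the compact set $\{|q|\le1\}$. Hence
$$
 n\log^+|\zeta|+\log|h(\zeta)|\le\log^+|G(\zeta)|+O(1),\qquad\zeta\in\C.
$$
Substitute $\zeta=x(t)$, integrate over $|t|=r$, and apply \eqref{eq:jensen} to $h\circ x\not\equiv0$.
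\end{proof}

\begin{lemma}\label{lem:algebraic}
Let $P,Q$ be algebraically independent polynomials on $\C^2$, and let $\gamma:U\to\C^2$ be holomorphic. If $p=P\circ\gamma$ and $q=Q\circ\gamma$ are not both constant, then there is a constant $C$ with
$$
 T(r,\gamma)\le C\bigl(T(r,p)+T(r,q)\bigr)+O(\ell(r)).
$$
\end{lemma}

\begin{proof}
Write $\gamma=(x,y)$, and consider the fields $\C(p,q)\subset\C(x,y)$ of meromorphic functions on $U$. If $x$ and $y$ are algebraically independent, then so are $p$ and $q$. Otherwise both fields have transcendence degree one over $\C$, because the smaller one contains a non-constant function. In either case the extension is algebraic. So
$$
 a_dx^d+\cdots+a_0=0,\qquad a_i\in\C[p,q],\quad a_d\not\equiv0,\quad d\ge1.
$$
Considering $|x|\le1$ and $|x|>1$ separately, we get $|a_dx|\le|a_0|+\cdots+|a_d|$ on $U$. Now \eqref{eq:poly} and \eqref{eq:div} give the required bound for $T(r,x)$. The same argument applies to $y$.
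\end{proof}

\subsection{Closed curves}
The following observation is what rules out hyperbolic curves of periodic points. For proper holomorphic disks it is contained in work of Forstneri\v c and Globevnik \cite[Theorem 1.5]{FG}.

\begin{lemma}\label{lem:proper}
Let $X$ be a Riemann surface with universal covering $\pi:\D\to X$, and let $\nu:X\to\C^2$ be a non-constant proper holomorphic map. Then $T(r,\nu\circ\pi)$ is unbounded as $r\to1$.
\end{lemma}

\begin{proof}
The function $u=\log^+|\nu_1|+\log^+|\nu_2|$ is a subharmonic exhaustion of $X$, and $T(r,\nu\circ\pi)$ is the mean of $u\circ\pi$ over $|t|=r$. If these means are bounded, then $u\circ\pi$ has a least harmonic majorant on $\D$. By uniqueness this majorant is invariant under the covering group, so it descends to a harmonic function $h\ge u$ on $X$. The sublevel sets of $h$ are compact. Hence $h$ attains its minimum and is constant. Then $u$ is bounded, so $X$ is compact and $\nu$ is constant, a contradiction.
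\end{proof}

\section{Invariant curves of a reduced word}

Throughout this section $F$ is a reduced word \eqref{eq:word} with Jacobian $\delta$. Given a holomorphic map $\gamma$ satisfying \eqref{eq:inv}, put $\gamma_1=\gamma$, and for $j\ge1$ define
$$
 \eta_j=\Psi_j\circ\gamma_j,\qquad\gamma_{j+1}=\Phi_j\circ\eta_j,\qquad
 p_j=P_j\circ\gamma_j=P_j\circ\eta_j.
$$
Then $\gamma_{j+m}(t)=\gamma_j(\lambda t)$, so the characteristics of these maps depend only on $j$ modulo $m$. Write $\gamma_j=(x_j,y_j)$, and let $\tilde x_j$ be the first component of $\eta_j$. There are transcendental entire functions $G_j$ such that
\begin{equation}\label{eq:G}
 \tilde x_j=x_j+G_j(p_j)\ \text{ if $\Psi_j$ is a shear},\qquad
 \tilde x_j=x_j\,G_j(p_j)\ \text{ if $\Psi_j$ is a twist}.
\end{equation}
Indeed, take $G_j=g$ for $S_g$ and $G_j=e^g$ for $W_g$. In the twist case $x_j\not\equiv0$ unless $p_j\equiv0$. Note also that if $p_j$ is constant, then $\eta_j$ is the image of $\gamma_j$ under an affine automorphism, so $\gamma_j$ and $\gamma_{j+1}$ differ by a polynomial automorphism.

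\begin{proposition}\label{prop:growth}
Let $\gamma:U\to\C^2$ be holomorphic and satisfy \eqref{eq:inv}. Then either all $p_j$ are constant, or $T(r,\gamma_j)=O(\ell(r))$ for all $j$.
\end{proposition}

\begin{proof}
Assume that some $p_j$ is non-constant, and put
$$
 M(r)=\max_jT(r,\gamma_j),\qquad\mu(r)=\max_jT(r,p_j).
$$
Since $\eta_j=\Phi_j^{-1}\circ\gamma_{j+1}$, the relations \eqref{eq:G}, together with \eqref{eq:poly} and \eqref{eq:div}, give a constant $C_1$ such that
$$
 T(r,G_j\circ p_j)\le C_1M(r)+O(\ell(r))
$$
for all $j$. (This is trivial when $p_j$ is constant.) By Lemma \ref{lem:clunie}, for each $n$ we have
\begin{equation}\label{eq:small}
 n\mu(r)\le C_1M(r)+O(\ell(r)).
\end{equation}

Next we bound $M$ in terms of $\mu$. Let $j\ge2$ be an index with $p_j$ non-constant. The polynomials $P_{j-1}\circ\Phi_{j-1}^{-1}$ and $P_j$ are independent because the word is reduced, and their compositions with $\gamma_j$ are $p_{j-1}$ and $p_j$. So Lemma \ref{lem:algebraic} gives $T(r,\gamma_j)\le C\mu(r)+O(\ell(r))$. If instead $p_j$ is constant, then $T(r,\gamma_j)\le CT(r,\gamma_{j+1})+O(1)$ by \eqref{eq:poly}. Moving forward from any index, we reach a non-constant $p_j$ within $m$ steps. Hence
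\begin{equation}\label{eq:large}
 M(r)\le C_2\mu(r)+O(\ell(r)).
\end{equation}
The constants $C_1$ and $C_2$ do not depend on $n$. For $n>C_1C_2$, the inequalities \eqref{eq:small} and \eqref{eq:large} yield $M(r)=O(\ell(r))$.
\end{proof}

To study punctures we need a consequence of Jung's theorem \cite{Jung}, which states that the polynomial automorphisms of $\C^2$ are generated by the affine maps and the polynomial elements of $\Ec$.

\begin{lemma}\label{lem:jung}
Let $\Phi$ be a polynomial automorphism, and let $\eta:\D^*\to\C^2$ be holomorphic with a pole at $0$. If the second components of $\eta$ and $\Phi\circ\eta$ are both bounded near $0$, then $\Phi\in\Ec$.
\end{lemma}

\begin{proof}
Let $\iota(z,w)=(w,z)$. An affine map outside $\Ec$ has the form $E\circ\iota\circ E'$ with affine $E,E'\in\Ec$. So if $\Phi\notin\Ec$, we can write
$$
 \Phi=E_0\circ\iota\circ E_1\circ\cdots\circ\iota\circ E_k,\qquad k\ge1,
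$$
with polynomial $E_i\in\Ec$. Take $k$ minimal. Then $E_1,\ldots,E_{k-1}$ are not affine, since an affine $\iota\circ E_i\circ\iota$ could be rewritten with at most one $\iota$.

We follow the pole orders $(a,b)$ of the two components, giving order $0$ to a bounded function. For $E_k\circ\eta$ we have $a>b=0$, so after applying $\iota$ we have $b>a$. If $b>a$ and $E_i$ has degree $d\ge2$, then $\iota\circ E_i$ replaces $(a,b)$ by $(b,db)$, and the inequality persists. Finally, $E_0$ does not change $b$. Thus the second component of $\Phi\circ\eta$ has a pole, a contradiction.
\end{proof}

\begin{proposition}\label{prop:puncture}
Let $\gamma:\D^*\to\C^2$ be an injective holomorphic map which satisfies \eqref{eq:inv} and does not extend holomorphically across $0$. Then some $\Psi_j$ is a twist. If moreover $|\delta|\ne1$, then $\gamma(\D^*)$ lies in a line.
\end{proposition}

\begin{proof}
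\emph{Step 1: every $\gamma_j$ has a pole at $0$, and every $p_j$ is holomorphic at $0$.}
Apply Proposition \ref{prop:growth} to $\gamma(1/t)$, with $\lambda^{-1}$ in place of $\lambda$. If some $p_j$ is non-constant, it follows that all $\gamma_j$ are meromorphic at $0$. If all $p_j$ are constant, then $\gamma$ has one of the forms $(x,c)$, $(x,c/x)$ or $(0,x)$, with $c$ a constant. The function $x$ is injective, so it has no essential singularity. Thus $\gamma$ is meromorphic at $0$, and so are its polynomial images $\gamma_j$.

In both cases the maps $\eta_j=\Phi_j^{-1}\circ\gamma_{j+1}$ are meromorphic too. All $\gamma_j$ and $\eta_j$ differ from $\gamma$ by automorphisms of $\C^2$, so they all have a pole. If $p_j$ had a pole, then $G_j\circ p_j$ would have an essential singularity, contradicting \eqref{eq:G}.
\medskip

\emph{Step 2: all factors preserve an axis.}
If $\Psi_j$ is a shear, then $y_j=p_j$ is holomorphic at $0$. If $\Psi_j$ is a twist, then one of $x_j,y_j$ has a pole while their product is bounded, so the other tends to $0$. Hence there is a map $B_j$ such that the second component of $B_j\circ\gamma_j$ tends to $0$. Here $B_j$ is a translation in $w$ in the first case, and $\id$ or $\iota$ in the second, and we take $B_{j+m}=B_j$. Replace $\gamma_j$, $\Psi_j$ and $\Phi_j$ by
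$$
 B_j\circ\gamma_j,\qquad B_j\circ\Psi_j\circ B_j^{-1},\qquad B_{j+1}\circ\Phi_j\circ B_j^{-1}.
$$
This conjugates $F$ by $B_1$. Shears remain shears, twists remain twists, and the word remains reduced. So we may assume that $y_j(t)\to0$ as $t\to0$ for all $j$. Then each $x_j$ has a pole.

Since $p_j$ is bounded, the second component of $\eta_j$ also tends to $0$. Lemma \ref{lem:jung} now gives
$$
 \Phi_j(z,w)=(a_jz+q_j(w),b_jw)
$$
with polynomials $q_j$. If all $\Psi_j$ were shears, we would have $P_{j+1}\circ\Phi_j=b_jP_j$, and the word would not be reduced. This proves the first assertion.
\medskip

\emph{Step 3: contracting the axis.}
Assume that $|\delta|\ne1$, and let $\beta(z,w)=(zw,w)$. (This blow-down is used in the opposite direction, to construct examples, in \cite{Reppekus}.) The map $\beta$ semiconjugates $S_g$, $W_g$ and $\Phi_j$ to the automorphisms that send $(u,w)$ to
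$$
 (u+wg(w),w),\qquad(u,we^{-g(u)}),\qquad(a_jb_ju+b_jwq_j(w),b_jw),
$$
respectively. Composing them, we obtain $\hat F\in\Aut(\C^2)$ with
$$
 \beta\circ F=\hat F\circ\beta,\qquad\hat F(u,0)=(\delta u,0).
$$
Choose $j$ so that $\Psi_j$ is a twist. Then $\beta\circ\gamma_j=(p_j,y_j)$ is holomorphic at $0$. The map $\sigma=\beta\circ\gamma=(x_1y_1,y_1)$ differs from it by an automorphism, so $\sigma$ is holomorphic at $0$ as well. It satisfies
\begin{equation}\label{eq:sigma}
 \hat F(\sigma(t))=\sigma(\lambda t).
\end{equation}
Thus $\sigma(0)$ is a fixed point of $\hat F$ on $\{w=0\}$, and so $\sigma(0)=(0,0)$.

Suppose that $y_1\not\equiv0$. Since $x_1$ has a pole, the first component of $\sigma$ vanishes to lower order than the second. Hence $\sigma(t)=(c,0)t^k+O(t^{k+1})$ with $c\ne0$ and $k\ge1$. Comparing the coefficients of $t^k$ in \eqref{eq:sigma} gives $\delta=\lambda^k$, contrary to $|\delta|\ne1$. So $y_1\equiv0$, and $\gamma(\D^*)$ lies in a line.
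\end{proof}

\begin{proposition}\label{prop:fixed}
Suppose that $\Fix(F)$ contains an irreducible closed analytic curve $Z$. Then some $\Psi_j$ is a twist. If moreover $|\delta|\ne1$, then $Z$ is a line.
\end{proposition}

\begin{proof}
Let $\nu:X\to Z$ be the normalization, which is proper as a map to $\C^2$. The surface $X$ is not compact, so it has a universal covering $\pi:\{|t|<R\}\to X$ with $R=1$ or $R=\infty$. The map $\gamma=\nu\circ\pi$ satisfies \eqref{eq:inv} with $\lambda=1$, and we apply Proposition \ref{prop:growth} to it on $\{0<|t|<R\}$.

If $p_1$ is constant, then $Z$ lies in a fiber of $P_1$. Otherwise $T(r,\gamma)=O(\ell(r))$. For $R=1$ this contradicts Lemma \ref{lem:proper}, and for $R=\infty$ it shows that $\gamma$ is a polynomial map. In all cases $Z$ is contained in an algebraic curve, and so it is itself algebraic.

A branch of $Z$ at infinity has an injective parametrization $\D^*\to Z$ with a pole at $0$. Both assertions follow by applying Proposition \ref{prop:puncture} to this parametrization, with $\lambda=1$.
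\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:fix}}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
The map $F^k$ is itself a composition of maps \eqref{eq:henon}, so we may take $k=1$. If all factors are polynomial, then $\Fix(F)$ is finite, as recalled in Section 2. Otherwise, by Lemma \ref{lem:henon}, we may assume that $F$ is a reduced word without twists. By Proposition \ref{prop:fixed}, the analytic set $\Fix(F)$ contains no closed analytic curve. Hence it is discrete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:normal} and the cases treated in Section 2, it remains to prove the alternative when $F$ is a reduced word. By Lemma \ref{lem:criteria}(1), we may also assume that $\Sigma$ is not contained in a line. Recall that $|\delta|<1$.
\medskip

{\bf Exclusion of finite order:} Suppose that $F^k|_\Sigma=\id$. Since $F^k\ne\id$, the connected manifold $\Sigma$ lies in a one-dimensional irreducible component of $\Fix(F^k)$. By Proposition \ref{prop:fixed}, applied to $F^k$, this component is a line, contrary to our assumption.
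\medskip

{\bf Exclusion of punctures:} We now have a biholomorphism $\gamma:A\to\Sigma$ satisfying \eqref{eq:inv}. Suppose that $\gamma$ does not extend holomorphically across some puncture of $A$. After a change of variable $t\mapsto ct$ or $t\mapsto c/t$, Proposition \ref{prop:puncture} shows that an open part of $\Sigma$ lies in a line. By the identity theorem so does all of $\Sigma$, again a contradiction. Hence $A$ is a disk or an annulus, by Lemma \ref{lem:criteria}(2).
\medskip

{\bf Exclusion of lines for H\'enon compositions:} Finally, let $F$ be conjugate to a composition of maps \eqref{eq:henon}. Polynomial compositions were treated in Section 2, so by Lemma \ref{lem:henon} we may assume that $F$ is a reduced word without twists. If $\Sigma$ were a line, there would be a proper embedding $\gamma:\C\to\C^2$ onto $\Sigma$ satisfying \eqref{eq:inv}. The map $\gamma(1/t)$ would then contradict the first assertion of Proposition \ref{prop:puncture}.
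\end{proof}

\begin{remark}
For elementary maps, case (1) of Theorem \ref{thm:main} forces $\Omega=\C^2$, see \cite[Theorem 1.2(1)]{BT}. This fails in $\Tc$, a phenomenon that goes back to Nishimura \cite{Nishimura84}. For instance,
$$
 F(z,w)=\bigl(ze^{zw}+we^{-zw},\tfrac12we^{-zw}\bigr)
$$
is a twist followed by a linear map, and it fixes the axis $\{w=0\}$ pointwise. By Lemma \ref{lem:attract} and Theorem \ref{thm:abfp}, this axis is the limit set of a recurrent component $\Omega$. The points $(z,z/4)$ with $z^2=-4\log2$ are also fixed. They are not on the axis, so they are not in $\Omega$.
\end{remark}

\section{Proof of Theorem \ref{thm:example}}

The idea is to attach a curve to $\C^2$ at infinity, across which $F$ extends, and to find a Siegel disk whose center lies on that curve.
\medskip

{\bf The automorphism:} Write $F=B\circ\Theta_\kappa$, where $B(z,w)=((z-1)/2,2w)$ and
$$
 \Theta_\kappa(z,w)=\left(ze^{-\kappa P},\ e^{\kappa P}\Bigl(we^{\kappa P}+\frac{e^{\kappa P}-1}{z}\Bigr)\right).
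$$
The map $\Theta_\kappa$ is entire because $z$ divides $P$. It is the flow of a complete polynomial vector field of a known type, see \cite{Brunella}. Consider the biholomorphism
$$
 \chi:\C^*\times\C\to\{z\ne0\},\qquad\chi(u,v)=(1/u,u^2v-u).
$$
It has Jacobian $-1$, and direct substitution gives
$$
 P\circ\chi=v,\qquad\Theta_\kappa\circ\chi(u,v)=\chi(ue^{\kappa v},v).
$$
Hence $\Theta_\kappa$ is an automorphism with inverse $\Theta_{-\kappa}$, it preserves $P$, and its Jacobian is $e^{\kappa P}$. Therefore $F\in\Aut(\C^2)$ and $J_F=e^{\kappa P}$.
\medskip

{\bf The fixed point at infinity:} With $\tilde u=ue^{\kappa v}$, the map $\tilde F=\chi^{-1}\circ F\circ\chi$ is given by
$$
 \tilde F(u,v)=\left(\frac{2\tilde u}{1-\tilde u},\ \frac{(1-\tilde u)\bigl(1+(1-\tilde u)v\bigr)}2\right).
$$
It extends holomorphically across $\{u=0\}$, with $\tilde F(0,v)=(0,(1+v)/2)$. The point $(0,1)$ is fixed, and its eigenvalues are $\mu_1=2e^\kappa=\lambda$ and $\mu_2=1/2$.

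We use Siegel's theorem in two variables, see \cite{Poschel}. It states that a germ with distinct eigenvalues $\mu_1,\mu_2\neq0$ is holomorphically linearizable if there are $c,d>0$ with
$$
 |\mu_1^i\mu_2^j-\mu_l|\ge c(i+j)^{-d}\qquad(i,j\ge0,\ i+j\ge2,\ l=1,2).
$$
In our case each left-hand side is either at least $1/4$, or equal to $|\lambda^{i-1}-1|$ with $i\ge2$, or equal to $|\lambda^i-1|/2$ with $i\ge1$. So there is an injective holomorphic map $\psi$ on a bidisk $\{|t|,|s|<\epsilon\}$ with $\psi(0,0)=(0,1)$ and $\tilde F\circ\psi(t,s)=\psi(\lambda t,s/2)$.

The points of $\{u=0\}$ near $(0,1)$ stay near the fixed point and converge to it, so they lie in $\psi(\{t=0\})$. After shrinking $\epsilon$, the function $u\circ\psi$ is therefore $t$ times a zero-free function. Hence $\Gamma=\chi\circ\psi$ maps $\{0<|t|<\epsilon,\ |s|<\epsilon\}$ biholomorphically onto a domain $V\subset\C^2$, and
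\begin{equation}\label{eq:Gamma}
 F\circ\Gamma(t,s)=\Gamma(\lambda t,s/2).
\end{equation}
It follows that $V$ lies in an invariant recurrent Fatou component $\Omega$, on which the iterates are locally bounded.

Put $\gamma(t)=\Gamma(t,0)=(x(t),y(t))$. We have $u\circ\psi(t,0)=\alpha t+O(t^2)$ with $\alpha\ne0$, so $x=1/(\alpha t)+O(1)$ and $y=-\alpha t+O(t^2)$. Thus
$$
 \gamma(t)=\sum_{k\ge-1}c_kt^k,\qquad c_k\in\C^2,\quad c_{-1}\ne0,\quad c_1\ne0.
$$
Let $A=\{0<|t|<R\}$ be the largest punctured disk on which this series converges, where $R\le\infty$. Equation \eqref{eq:inv} holds on $A$ by the identity theorem. The function $p=P\circ\gamma$ equals $v\circ\psi(t,0)$ near $0$, so it is holomorphic on $\{|t|<R\}$ with $p(0)=1$.
\medskip

{\bf Exclusion of $R=\infty$:} Suppose that $R=\infty$, and let
$$
 Q=P\circ B^{-1}=(2z+1)\bigl(1+\tfrac12(2z+1)w\bigr).
$$
The Jacobian of $(P,Q)$ at the origin is $1/2$, so $P$ and $Q$ are algebraically independent. From \eqref{eq:inv} we get
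$$
 Q\circ\gamma(\lambda t)=p(t),\qquad x(t)e^{-\kappa p(t)}=2x(\lambda t)+1.
$$
Assume that $p$ is non-constant. By \eqref{eq:div} and Lemma \ref{lem:algebraic},
$$
 T(r,e^{-\kappa p})\le2T(r,x)+O(\log r)\le CT(r,p)+O(\log r).
$$
Lemma \ref{lem:clunie} with $n>C$ gives $T(r,p)=O(\log r)$, and then $T(r,e^{-\kappa p})=O(\log r)$. This is impossible, because $e^{-\kappa p}$ is transcendental. So $p\equiv1$, and $P=Q=1$ along $\gamma$. Eliminating $w$ from these two equations gives $3z+1=0$, whereas $x$ has a pole. Hence $R<\infty$ and $A\simeq\D^*$.
\medskip

{\bf The inclusion $\gamma(A)\subset\Omega$:} Differentiating \eqref{eq:inv} shows that the zero set of $\gamma'$ is invariant under the irrational rotation $t\mapsto\lambda t$. It is discrete in $A$, so it is empty. Moreover,
$$
 \frac1N\log|J_{F^N}(\gamma(t))|=\operatorname{Re}\Bigl(\frac\kappa N\sum_{n=0}^{N-1}p(\lambda^nt)\Bigr)\longrightarrow\operatorname{Re}(\kappa\,p(0))=-\log2
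$$
locally uniformly on $A$. By Lemma \ref{lem:attract}, the connected set $\gamma(A)$ lies in the Fatou set, and hence in $\Omega$.
\medskip

{\bf The retraction:} Define $\tau$ on $V$ by $\tau(\Gamma(t,s))=t$. By \eqref{eq:Gamma}, $F^n-\gamma(\lambda^n\tau)\to0$ locally uniformly on $V$. So for each $k\ge-1$ the averages
$$
 \frac1N\sum_{n=0}^{N-1}\lambda^{-kn}F^n
$$
converge on $V$ to $c_k\tau^k$. They are locally bounded on $\Omega$. By Vitali's theorem they converge on $\Omega$ to a holomorphic map $h_k$, and $\|h_k\|\le\sup_n\|F^n\|$ pointwise.

The cases $k=1$ and $k=-1$ show that $\tau$ and $1/\tau$ extend holomorphically to $\Omega$. Thus $\tau$ has no zeros in $\Omega$, and $h_k=c_k\tau^k$ there for all $k$. At each point of $\Omega$ the sequence $c_k\tau^k$ is bounded, so $|\tau|\le R$. Since $\tau$ is non-constant, it follows that $\tau(\Omega)\subset A$.

By the identity theorem, $\tau\circ\gamma=\id$ on $A$. Hence $\rho=\gamma\circ\tau$ is a holomorphic retraction of $\Omega$ onto $\Sigma=\gamma(A)$, which is a closed submanifold of $\Omega$ biholomorphic to $A\simeq\D^*$. By \eqref{eq:inv}, $F|_\Sigma$ is conjugate to $t\mapsto\lambda t$. Finally, let $h=\lim F^{n_i}$ be a limit map on $\Omega$. After passing to a subsequence, $\lambda^{n_i}\to\zeta$ with $|\zeta|=1$. Then $h=\gamma(\zeta\tau)$ on $V$, and therefore on $\Omega$. So $h$ is $\rho$ followed by a rotation of $\Sigma$. \qed

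\end{document}
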